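# The quaternionic Prym map has degree nine in genus three and degree one in higher genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donagi and Livné determined the fibres of the Prym map for étale quaternion covers of curves of genus 2. We determine the general fibre in every higher genus. In genus 3 it consists of nine covers, which the tetragonal construction arranges in a 3×3 array. In every genus g ≥ 4 it is a single cover.

## 1. Introduction

We work over $\mathbb C$. Let $Q=\{\pm1,\pm i,\pm j,\pm k\}\subset\mathbb H$. A *quaternion cover of genus* $g\ge2$ is a smooth connected projective curve $\tilde C$ with a free action of $Q$ such that $C=\tilde C/Q$ has genus $g$. Write $\epsilon$ for the deck transformation $-1$, and put $\hat C=\tilde C/\epsilon$. Then $P=\operatorname{Prym}(\tilde C/\hat C)$ is a principally polarized abelian variety (ppav) of dimension $4g-4$ with an action of $Q$.

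The coarse moduli space $\mathcal R_g$ of such covers is irreducible ([DL, proof of Proposition 4], [GV, §1]). The *quaternionic Prym map* is
$$\Phi_g:\mathcal R_g\longrightarrow \mathcal S_g ,$$
where the Shimura variety $\mathcal S_g$ is the component of the moduli space of ppav's with $Q$-action that contains the image. The two spaces have dimensions $3g-3$ and $(g-1)(2g-3)$.

**Previous results.** The main theorem of Donagi and Livné [DL, Theorems 24 and 25] describes the fibres of $\Phi_2$, which are surfaces, in terms of lines on nine-nodal cubic threefolds. Van Geemen and Verra [GV, §3] proved that $\Phi_3$ is dominant, hence generically finite. To my knowledge its degree was unknown, and generic injectivity of $\Phi_g$ was not known for any $g$.

The neighbouring Torelli theorems do not cover this situation. Friedman–Smith [FS] and Kanev [K] treat the general étale double cover, whereas our double covers form a locus of codimension $9g-9$. Naranjo–Ortega [NO] treat double covers with at least six branch points. Borówka–Shatsila [BS] recently proved generic injectivity for étale cyclic covers of degree at least 3 in genus $g\geq7$.

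**New results.**

**Theorem A.** *The map $\Phi_3$ has degree $9$. For each cover in a general fibre, $\hat C$ has exactly two pencils of degree four. The nine covers can be arranged in a $3\times3$ array so that the tetragonal construction, applied to a cover and its two pencils, produces the row and the column of that cover.*

**Theorem B.** *For every $g\ge4$, the map $\Phi_g$ is birational onto its image.*

**Corollary C.** *Forget the identification of the Galois group with $Q$, and the action on $P$. The resulting map to $\mathcal A_{4g-4}$ has degree $9$ onto its image for $g=3$, and degree $1$ for $g\ge4$.*

Together with [DL], this determines the general fibre in every genus. Theorem A shows that the bound in Theorem B is sharp. It is an analogue of the description of the classical Prym map in genus 6 by the 27 lines on a cubic surface [DS, D].

**Methods.** We compute the degree by counting preimages near a maximally degenerate cusp. The quadratic forms involved are the monodromy forms of [CGHL], and their description by graphs is a quaternionic version of the signed-graph description in [RZ]. Theorem B follows the degeneration strategy of [FS], and uses the difference surface that appears in Welters' work [W]. The projective model in §6 comes from [GV].

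**Conventions.** Isomorphisms are $Q$-equivariant and preserve polarizations. The complex imaginary unit is written $\sqrt{-1}$. Put
$$L=\mathbb Z+\mathbb Zi+\mathbb Zj+\mathbb Zk,\qquad \rho=\tfrac12(1+i+j+k),\qquad M=L+\mathbb Z\rho,\qquad \mathfrak p=M(1+i).$$
The two-sided ideal $\mathfrak p$ of $M$ consists of the elements of $L$ with even coordinate sum. The lattices $M\supset L\supset\mathfrak p$ have covolumes $\frac12,1,2$. We have $M/\mathfrak p=\mathbb F_4$, $L/\mathfrak p=\mathbb F_2$, $|M^\times|=24$ and $L^\times=Q$. As left $L$-modules, $\mathfrak p\cong M\not\cong L$.

## 2. Degenerating Prym varieties

The period lattice of $P$ is the $L$-module
$$\Lambda=H_1(\tilde C,\mathbb Z)^-=(1-\epsilon)H_1(\tilde C,\mathbb Z).$$
Its polarization $E$ is half the intersection form [BL, Chapter 12].

Let $\overline{\mathcal R}_g$ be the compactification by admissible $Q$-covers [ACV]. Fix a point $R$ of it, given by $\tilde C_0\to C_0$, with dual graphs $\tilde\Gamma\to\Gamma$. A neighbourhood of $R$ is $D/\operatorname{Aut}R$, where $D$ is a polydisc. The coordinates on $D$ include one smoothing parameter $t_e$ for each edge $e$ of $\Gamma$, and the nodes over $e$ have local equation $uv=t_e$. Let $D^*$ be the locus where all $t_e\neq0$.

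Let $W\subset\Lambda$ be the intersection of $\Lambda$ with the rational span of the vanishing cycles. Then $X=\Lambda/W^\perp$ is the image of $\Lambda$ in $H_1(\tilde\Gamma,\mathbb Z)$, and $E$ identifies $W$ with $X^\vee=\operatorname{Hom}(X,\mathbb Z)$. Define integral, $Q$-invariant, positive semidefinite forms on $X$ by
$$B_e(\xi,\xi')=\tfrac12\sum_{\tilde e\mapsto e}\xi(\tilde e)\,\xi'(\tilde e).$$
Their sum is positive definite. If the cover is not étale at $e$, then $B_e=0$. Indeed, every nontrivial subgroup of $Q$ contains $\epsilon$, so $\epsilon$ fixes the oriented edges over $e$.

Choose a symplectic basis $a_1,\dots,a_n,b_1,\dots,b_n$ of $\Lambda$ such that $a_1,\dots,a_r$ is a basis of $W$. By the Picard–Lefschetz formula and the nilpotent orbit theorem (see [CGHL]), the period matrix on $D^*$ is
$$\tau=\begin{pmatrix}\tau_1&Z\\ Z^{\mathsf T}&\tau_2\end{pmatrix},\qquad \tau_1=\sum_e\frac{\log t_e}{2\pi\sqrt{-1}}B_e+h. \tag{1}$$
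Here $h,Z,\tau_2$ are holomorphic on all of $D$, and $\operatorname{Im}\tau_2>0$ there.

The pair $(P,W)$ determines a ppav
$$A=(T_0P/\mathbb CW)/(W^\perp/W)$$
and a homomorphism $\zeta:X\to A$ induced by $\Lambda\subset T_0P$. The period matrix of $A$ is $\tau_2$, and $\zeta$ is given by the rows of $Z$. So the triple $(A,X,\zeta)$ extends holomorphically over $D$. We call its value at the origin the *datum* of $R$.

The datum is computed by integrating anti-invariant holomorphic forms on the normalization of $\tilde C_0$. In particular, $A$ is then isogenous to the anti-invariant part of the Jacobian of that normalization.

Call a sequence of ppav's with a fixed $Q$-lattice and symplectic basis *degenerating* if, in the block form (1), $Z$ converges, $\tau_2$ converges in Siegel space, and all eigenvalues of $\operatorname{Im}\tau_1$ tend to infinity. Any sequence in $D^*$ tending to $0$ gives an example.

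**Lemma 1.** *Let $f_m:P_m\to P'_m$ be isomorphisms between two degenerating sequences.*

*(a) For large $m$, $f_m(W)=W'$.*

*(b) Suppose $X\cong L$. Along a subsequence, the maps induced on $X$ and on $W^\perp/W$ are constant, and they give an isomorphism of the limit data.*

*Proof.* For integer vectors $v,w$, the Hodge norm of the period $v+\tau w$ is
$$(v+\operatorname{Re}\tau\, w)^{\mathsf T}(\operatorname{Im}\tau)^{-1}(v+\operatorname{Re}\tau\, w)+w^{\mathsf T}\operatorname{Im}\tau\, w .$$
The norms of $a_1,\dots,a_r$ tend to zero. The norms of all vectors outside $W$ exceed a fixed constant $c>0$. For $w\ne0$ this follows from the second term. For $w=0$, the first term is at least $v_2^{\mathsf T}(\operatorname{Im}\tau_2)^{-1}v_2$, where $v_2$ is the last block of $v$.

Choose $c$ to work for both sequences. For large $m$, both $W$ and $W'$ are generated by the vectors of norm less than $c$. This proves (a).

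For (b), there are only finitely many $L$-isomorphisms $X\to X'$. The symplectic modular group acts properly discontinuously and the matrices $\tau_2,\tau_2'$ converge, so only finitely many maps on $W^\perp/W$ occur. Pass to a subsequence, and take the limit of the identity $f_m\zeta_m=\zeta'_mf_m$. ∎

## 3. Covers of trivalent graphs

Let $\Gamma$ be a connected trivalent graph of genus 3, so it has four vertices and six edges. A *graph cover* is a connected unramified Galois $Q$-cover $\tilde\Gamma\to\Gamma$. Graph covers correspond to the points of $\overline{\mathcal R}_3$ at which $C_0$ has six nodes and the cover is étale.

Embed $\Gamma$ in a nearby smooth curve by placing a tripod in each pair of pants. This gives an equivariant section
$$\sigma:H_1(\tilde\Gamma,\mathbb Z)\to H_1(\tilde C,\mathbb Z).$$
In particular $X=H_1(\tilde\Gamma,\mathbb Z)^-$.

Orient the edges of $\Gamma$ and lift its vertices. For an edge $e:v\to w$, the lift starting at $\tilde v$ ends at $g_e\tilde w$ for some *gain* $g_e\in Q$. Identifying $(1-\epsilon)\mathbb Z[Q]$ with $L$, we find that $X$ is the module of flows
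$$X=\Big\{(\xi_e)\in L^{6}:\ \sum_{e\text{ into }v}\xi_eg_e=\sum_{e\text{ out of }v}\xi_e\ \text{ for all }v\Big\},\qquad B_e(\xi,\xi)=|\xi_e|^2 .$$
Since $H_0(\tilde\Gamma,\mathbb R)^-=0$, the space $X_{\mathbb R}$ has dimension $6-4=2$ over $\mathbb H$. The same description of flows applies to any graph. Relabelling the action by an automorphism of $Q$ does not affect the assertions of this section.

**Lemma 2.** *For a connected $Q$-cover of a theta graph, possibly subdivided, every coordinate $\xi_e$ maps the module of flows isomorphically onto $\mathfrak p$. All the forms $|\xi_e|^2$ coincide.*

*Proof.* Subdivision only multiplies coordinates by elements of $Q$. So we may assume there are three parallel edges, with gains $1,i,j$. The equations are
$$\xi_1+\xi_2+\xi_3=0=\xi_1+\xi_2i+\xi_3j .$$
They give $\xi_3=\xi_2\alpha$, where $\alpha=-(1-i)(1+j)/2\in M^\times\setminus L$. Reducing modulo $\mathfrak p$, we see that $\xi_2$ and $\xi_2\alpha$ both lie in $L$ exactly when $\xi_2\in\mathfrak p$. The lemma follows by symmetry. ∎

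Put $X_0=\mathfrak p\oplus L$, with coordinates $(x,z)$. Let $U$ be the six-dimensional space of $Q$-invariant real symmetric bilinear forms on $X_0$. As quadratic forms, its elements are
$$\lambda|x|^2+2\operatorname{Re}(xc\bar z)+\mu|z|^2,\qquad \lambda,\mu\in\mathbb R,\quad c\in\mathbb H. \tag{2}$$
The bilinear form is integral exactly when $\lambda,\mu\in\mathbb Z$ and $\mathfrak pc\subset L$. The last condition says that $c\in M$. Let $U_{\mathbb Z}$ be the lattice of integral forms.

Call a graph cover *nondegenerate* if its six forms $B_e$ are linearly independent. The monodromy map $H_1(\Gamma,\mathbb F_2)\to Q/\{\pm1\}$ has a kernel of order two. We regard its nonzero element $\kappa$ as a set of edges.

The *necklace* is the graph with edges
$$a,b:v_1\to v_2,\qquad p:v_2\to v_3,\qquad a',b':v_3\to v_4,\qquad q:v_4\to v_1 .$$

**Proposition 3.** *A graph cover is nondegenerate exactly in the following cases.*

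- *(I) $\Gamma$ is the necklace and $\kappa=\{a,b,a',b'\}$.*
- *(II) $\Gamma=K_4$ and $\kappa$ is a triangle with monodromy $-1$.*
- *(III) $\Gamma=K_4$ and $\kappa$ is a quadrilateral with monodromy $-1$.*

*In these cases the following hold.*

*(a) For each $e\in\kappa$ there is an identification $X=X_0$ under which $\xi_e=z$ and $B_f=|x+z\bar c_f|^2$ for $f\ne e$. The five points $c_f$ form an affine $\mathbb Z$-basis of $M$, and the six edge forms are a basis of $U_{\mathbb Z}$.*

*(b) For $f\notin\kappa$, the image of $\xi_f:X\to L$ is $\mathfrak p$.*

*Proof.* We sometimes write the name of an edge for its coordinate.

*The other covers are degenerate.* If $e$ is a loop, the adjacent edge carries $\xi_e(1-g_e)$ up to a unit, so the two edge forms are dependent. The only loopless graphs are $K_4$ and the necklace. Outside case (I), $\kappa$ is then a simple cycle of length at most four, with monodromy $\pm1$.

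If the monodromy is $+1$, then $\kappa$ supports a nonzero flow. At least two coordinates vanish on this flow. As $\dim_{\mathbb H}X_{\mathbb R}=2$, their forms are dependent.

Up to symmetry, two cases with monodromy $-1$ remain on the necklace.

- If $\kappa=\{a,b\}$, then $p$ and $q$ equal $a-b$ and $a+b$ up to units. So $B_p+B_q=2B_a+2B_b$.
- If $\kappa=\{a,p,a',q\}$, take $g_a=g_p=g_q=1$ and $g_{a'}=-1$. Then $q-p=b(1-g_b)$ and $q+p=b'(1+g_{b'})$, where $g_b$ and $g_{b'}$ have order four. So $B_p+B_q=B_b+B_{b'}$.

*Coordinates in cases (I)–(III).* Let $e\in\kappa$. Then $\Gamma-e$ is a subdivided theta graph. The cover over it is connected, because $\kappa\notin H_1(\Gamma-e,\mathbb F_2)$. So some closed walk with trivial monodromy crosses $e$ exactly once. Its class modulo 2 is $\kappa$. It defines a flow $\beta$ with $\beta_e=1$ and with $\beta_f\in\mathfrak p$ for $f\notin\kappa$.

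Thus $X=\ker\xi_e\oplus L\beta$. Lemma 2 gives (b), and an identification $X=X_0$ with
$$\xi_e=z,\qquad \xi_f=x\alpha_f+z\beta_f,\qquad |\alpha_f|=1\quad(f\ne e).$$
Put $c_f=\alpha_f\bar\beta_f$. In the coordinates $(\lambda,c,\mu)$ of (2), $B_e=(0,0,1)$ and $B_f=(1,c_f,|c_f|^2)$. So the six forms are a basis of $U_{\mathbb Z}$ if and only if the $c_f$ are an affine basis of $M$.

The first of these conditions is independent of $e$ and of the coordinates. It therefore suffices to check the second condition once in each case.

*Case (I).* After possibly exchanging $a'$ and $b'$, we may take $g_b=g_{b'}=i$, $g_q=j$, and the other gains equal to $1$. The equations are
$$qj=a+b,\qquad a+bi=p=a'+b',\qquad a'+b'i=q .$$
The solutions are $b'=z$ and
$$q=x,\quad a'=x-zi,\quad p=x+z(1-i),\quad a=x\rho+z,\quad b=x(j-\rho)-z .$$
The $c_f$ are $0,\ i,\ 1+i,\ \rho,\ \rho-j$. They generate $M$.

*Case (II).* Orient the triangle cyclically, with coordinates $y_1,y_2,y_3$ and all gains $-1$. Orient the other edges towards the fourth vertex. They carry $-(y_2+y_3)$, $-(y_1+y_3)$, $-(y_1+y_2)$, and we may take their gains to be $1,i,j$. The remaining equation is
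$$y_1(i+j)+y_2(1+j)+y_3(1+i)=0 .$$
With $\alpha=-(1+i+j-k)/2$, its solutions are $y_3=z$, $y_1=x-z$, $y_2=x\alpha+zj$. The $c_f$ are
$$0,\quad -1,\quad -\alpha j,\quad \alpha-\alpha j,\quad -(1+\alpha)(1+j).$$
They generate $\langle1,j,\alpha,\alpha j\rangle$. This is $M$, because $\alpha-\alpha j=k-1$.

*Case (III).* Let the quadrilateral $v_1v_2v_3v_4$ have consecutive edges $y_1,\dots,y_4$, with $y_1:v_1\to v_2$ and gains $1,1,1,-1$. Let $p:v_1\to v_3$ and $q:v_2\to v_4$ have gains $i$ and $j$. The equations are
$$-y_4=y_1+p,\quad y_1=y_2+q,\quad y_3=y_2+pi,\quad y_4=y_3+qj .$$
With $\gamma=-(1-i+j+k)/2$, the solutions are $y_2=z$ and
$$q=x,\quad y_1=x+z,\quad p=x\gamma+z(i-1),\quad y_3=x\gamma i-zi,\quad y_4=-x(1+\gamma)-zi .$$
Using $\gamma(1+i)=-(1+j)$, the $c_f$ are $0,\ 1,\ 1+j,\ -\gamma,\ \gamma+1-i+j$. They generate $M$. ∎

**Lemma 4.** *For a nondegenerate graph cover, $W$ has a $Q$-stable Lagrangian complement in $\Lambda$.*

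*Proof.* The section $\sigma$ gives a $Q$-stable complement. Put $\omega=\sigma^*E$. It suffices to write $\omega=\psi-\psi^{\mathsf T}$ with $\psi$ an invariant integral bilinear form on $X$. Indeed, we can then add to $\sigma$ the equivariant map $w:X\to W$ defined by $E(\sigma\xi,w\xi')=-\psi(\xi,\xi')$, and the new image is isotropic.

For $\lambda=(1-\epsilon)\gamma\in\Lambda$ and $u\in\{i,j,k\}$, we have
$$E(\lambda,u\lambda)=\langle\gamma,u\gamma\rangle-\langle\gamma,u^{-1}\gamma\rangle=2\langle\gamma,u\gamma\rangle\in2\mathbb Z .$$
(This identity is also used in [DL, §3].) Write $X\cong M\oplus L$. On each summand, $\omega(y,y')=\operatorname{Re}(yc\bar y')$ with $c$ purely imaginary. By the identity, $c\in2L$.

One of $c/2$ and $1+c/2$ lies in $\mathfrak p$; call it $b$. On this summand put $\psi(y,y')=\operatorname{Re}(yb\bar y')$, which is integral. Finally, put $\psi=\omega$ on $M\times L$ and $\psi=0$ on $L\times M$. ∎

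## 4. The degree in genus three

Let $U^+\subset U$ be the cone of positive definite forms. Call $Y\in U^+$ *irrational* if it lies in no proper rational subspace of $U$. A *realization* of such a $Y$ is a graph cover with edge lengths $\ell_e>0$ such that
$$Y=\phi^*\sum_e\ell_eB_e$$
for some $L$-isomorphism $\phi:X_0\to X$. Let $\nu(Y)$ be the number of isomorphism classes of realizations.

In a realization, the graph cover is nondegenerate and the six lengths are distinct. Moreover $\phi$ is unique up to sign. Indeed, an automorphism of $X_0$ fixing $Y$ fixes all of $U$. It therefore preserves every $\mathbb H$-line, so it is $\pm1$.

**Proposition 5.** *For every irrational $Y\in U^+$, $\deg\Phi_3=\nu(Y)$.*

*Proof.* For $\tau\in U+\sqrt{-1}\,U^+$, put
$$P_\tau=(X_0^\vee\otimes\mathbb C)/(X_0^\vee+\tau X_0).$$
Consider the chart $D$ at a nondegenerate graph cover, and identify $X$ with $X_0$ by some $\phi$. By Lemma 4, we may assume that the period matrix (1) takes values in $U_{\mathbb C}$. Write $h=\sum h_eB_e$, and replace $t_e$ by $t_e\exp(2\pi\sqrt{-1}h_e)$. Then
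$$\tau(t)=\sum_e\frac{\log t_e}{2\pi\sqrt{-1}}B_e .$$
In particular, the connected six-dimensional family $P_\tau$ maps to $\mathcal S_3$. The map has discrete fibres.

An isomorphism $P_\tau\to P(t)$ taking $X_0^\vee$ to $W$ and inducing $\phi$ exists exactly when $\tau-\tau(t)\in U_{\mathbb Z}$. Write $\tau=\sum z_eB_e$. Since the $B_e$ are a basis of $U_{\mathbb Z}$, this condition is
$$t_e=\exp(2\pi\sqrt{-1}z_e)\quad\text{for all }e. \tag{3}$$

Choose $\tau_m=m\sqrt{-1}\,Y+O(1)$ such that each $P_{\tau_m}$ has exactly $\deg\Phi_3$ preimages. By (3), each realization gives one preimage for all large $m$. These preimages converge to the graph cover in $\overline{\mathcal R}_3$, and
$$\ell_e=\lim_m\frac{-\log|t_{e,m}|}{2\pi m}.$$

Suppose two realizations give the same preimage for infinitely many $m$. Then they have the same graph cover, and their points in $D$ differ by an automorphism of it. Such an automorphism permutes the $t_e$ up to units, so the realizations are isomorphic. Hence $\nu(Y)\le\deg\Phi_3$.

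If the inequality is strict, choose for each large $m$ a preimage not obtained in this way. A subsequence converges to some $R\in\overline{\mathcal R}_3$. Lift it to $t_m\to0$ in the chart at $R$, and put $\ell_{e,m}=-\log|t_{e,m}|/2\pi$. By Lemma 1(a), $W$ is Lagrangian at $R$, and there are $L$-isomorphisms $\phi_m:X_0\to X$ with
$$\phi_m^*\Big(\sum_e\ell_{e,m}B_e+O(1)\Big)=mY+O(1). \tag{4}$$

We claim that the $\phi_m$ are bounded. For large $m$, the form in parentheses is at least $\frac12\sum\ell_{e,m}B_e$. If $B_e\ne0$, the integral semidefinite form $\phi_m^*B_e$ is at least $1$ on some member of a fixed basis of $X_0$. So (4) gives $\ell_{e,m}=O(m)$ for these edges.

Along a subsequence, $\frac1m\sum\ell_{e,m}B_e$ therefore converges to a form $\sum\ell_eB_e$ with $\ell_e\geq0$. By (4), the limit has the same determinant as $Y$, so it is positive definite. Now (4) bounds $\phi_m$, as claimed.

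We may thus assume that $\phi_m=\phi$ is constant. Then $Y=\phi^*\sum\ell_eB_e$. Irrationality forces $\Gamma$ to have six edges, with all $B_e\neq0$ and all $\ell_e>0$. So $R$ is a graph cover, and $(R,\ell)$ is a realization. By (3), $t_m$ is the preimage attached to this realization, a contradiction. ∎

**Proof that $\deg\Phi_3=9$.** Fix a large real number $s$, and consider
$$Y_c=|x+z\bar c|^2+s|z|^2,\qquad c\in\mathbb H .$$
Its coordinates in (2) are $(1,c,s+|c|^2)$, so it is irrational for almost every $c$. We compute the average of $\nu(Y_c)$.

Every realization of $Y_c$ has an edge $e$ whose coordinate vanishes on $\mathfrak p\oplus0$. Otherwise, evaluating at $(1+i,0)$ would show that all lengths are at most 2. As there are finitely many graph covers, this would bound $\det Y_c=4s^4$. The edge $e$ is unique by nondegeneracy. The image of $\xi_e$ is isomorphic to $L$, so $e\in\kappa$ by Proposition 3(b).

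For each isomorphism class of pairs $(\tilde\Gamma,e)$, with $\tilde\Gamma$ nondegenerate and $e\in\kappa$, fix coordinates as in Proposition 3(a). Let $\Delta_{\tilde\Gamma,e}\subset\mathbb H$ be the open simplex with vertices $c_f$. These form an affine basis of $M$, so
$$\operatorname{vol}\Delta_{\tilde\Gamma,e}=\frac1{4!}\cdot\frac12=\frac1{48}.$$
The equation $\sum\ell_fB_f=Y_c$ says
$$\sum_{f\ne e}\ell_f=1,\qquad c=\sum_{f\ne e}\ell_fc_f,\qquad \ell_e=s+|c|^2-\sum_{f\ne e}\ell_f|c_f|^2 .$$
Since $s$ is large, it has a positive solution exactly when $c\in\Delta_{\tilde\Gamma,e}$.

The automorphisms of $X_0$ preserving $\mathfrak p\oplus0$ are
$$(x,z)\mapsto(xa+zb,\ zu),\qquad a\in M^\times,\quad b\in\mathfrak p,\quad u\in Q.$$
Such an automorphism pulls $Y_c$ back to $Y_{a(\bar b+c\bar u)}$. The resulting group $\Pi$ of isometries of $\mathbb H$ has translation lattice $\mathfrak p$ and $24\cdot8/2=96$ linear parts. So a fundamental domain for $\Pi$ has volume $2/96=1/48$.

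The group $G_{\tilde\Gamma,e}=\operatorname{Aut}(\tilde\Gamma,e)/\langle\epsilon\rangle$ acts faithfully on the edges of $\Gamma$. It therefore acts freely on length vectors with distinct entries. For almost every $c$ we obtain
$$\nu(Y_c)=\sum_{(\tilde\Gamma,e)}\frac{\#(\Pi c\cap\Delta_{\tilde\Gamma,e})}{|G_{\tilde\Gamma,e}|}.$$
The two volumes agree, so each numerator has average $1$ over a fundamental domain. By Proposition 5,
$$\deg\Phi_3=\sum_{(\tilde\Gamma,e)}\frac1{|G_{\tilde\Gamma,e}|}.$$

By the orbit–stabilizer formula, each type contributes its number of covers of a labelled graph $\Gamma$, multiplied by $|\kappa|/|\operatorname{Aut}\Gamma|$. For a given $\kappa$ there are 6 surjections onto $Q/\{\pm1\}$, each with 8 lifts to $Q$. Up to conjugation this gives $6\cdot8/4=12$ covers. If $\kappa$ is a simple cycle, half of them have monodromy $-1$ along it.

| Type | Choices of $\kappa$ | Covers for each $\kappa$ | Edges in $\kappa$ | Order of $\operatorname{Aut}\Gamma$ | Contribution |
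|---|---|---|---|---|---|
| I | 1 | 12 | 4 | 16 | 3 |
| II | 4 | 6 | 3 | 24 | 3 |
| III | 3 | 6 | 4 | 24 | 3 |

The total is $9$. ∎

## 5. Generic Torelli in genus at least four

Let $\eta$ be the two-torsion line bundle on $\hat C$ defining $\tilde C$. Let $\varphi:\hat C\dashrightarrow\mathbb P(T_0P)$ be the Prym-canonical map, given by $|K_{\hat C}\otimes\eta|$. Define
$$\delta:\tilde C\times\tilde C\to P,\qquad\delta(p,q)=(1-\epsilon)(p-q),$$
and let $\Sigma$ be its image. Write $V_4=Q/\langle\epsilon\rangle$.

**Lemma 6.** *Consider quaternion covers of genus $g\geq3$ whose base curves have no nontrivial automorphisms.*

*(a) $\Sigma$ is a surface. For general $(p,q)$, the fibre of $\delta$ through $(p,q)$ is $\{(p,q),(\epsilon q,\epsilon p)\}$.*

*(b) If an isomorphism $f:P\to P'$ carries $\Sigma$ to $\Sigma'$, then the two covers are isomorphic.*

*Proof.* We first show that $\varphi$ is a morphism, birational onto its image. The curve $\hat C$ is not hyperelliptic, since $C$ is not. So $K_{\hat C}\otimes\eta$ has no base points. It has degree $8g-8$, and the image spans $\mathbb P^{4g-5}$. Hence $\deg\varphi\le2$.

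If the degree were 2, the covering involution would commute with $V_4$. It would not belong to $V_4$, because $V_4$ acts faithfully on $\mathbb P(T_0P)$. So it would induce a nontrivial automorphism of $C$, which is excluded.

The projectivized image of $d\delta$ at a general $(p,q)$ is the secant line joining $\varphi(p)$ and $\varphi(q)$. So $\Sigma$ is a surface, and its Gauss map parametrizes these secants.

Choose local vector representatives $v(p),v(q)$ of the two points, spanning a plane $T\subset T_0P$. The image of the differential of the Gauss map consists of the maps
$$T\to T_0P/T,\qquad v(p)\mapsto a\,v'(p),\quad v(q)\mapsto b\,v'(q)\qquad(a,b\in\mathbb C).$$
Two general tangent lines of a nonplanar curve are skew. So the maps of rank one in this space have kernel $\mathbb Cv(p)$ or $\mathbb Cv(q)$. Thus the germ of $\Sigma$ at a general point $\delta(p,q)$ determines the pair $\{\varphi(p),\varphi(q)\}$.

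The four maps $\delta(\epsilon^ap,\epsilon^bq)$, for $a,b\in\{0,1\}$, have different differentials, so their general values are distinct. Together with $\delta(p,q)=\delta(\epsilon q,\epsilon p)$, this proves (a).

In (b), it follows that $df$ identifies the two Prym-canonical curves. It induces a $V_4$-equivariant isomorphism $\hat C\cong\hat C'$ that identifies the $Q$-linearized bundles $K\otimes\eta$, and hence the $Q$-linearized bundles $\eta$. After rescaling, this gives an equivariant isomorphism of the algebras $\mathcal O\oplus\eta$, and so of the covers. ∎

We prove the following statement by induction, along with Theorem B.

> $(H_g)$: The map $\Phi_g$ is generically finite onto its image, and the full endomorphism ring of a very general Prym is $L$.

**Lemma 7.** *$(H_3)$ holds.*

*Proof.* We have seen that $\Phi_3$ is generically finite and dominant. An endomorphism $f$ of a very general $P_\tau$ commutes with the complex structures of all the $P_\tau$. Let $J_Y$ be the complex structure for $\tau=\sqrt{-1}\,Y$. Then $-J_YJ_{Y'}$ acts by $Y^{-1}Y'$ on $X_{0,\mathbb R}$, and by $YY'^{-1}$ on its dual.

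Taking $Y'=2Y$ shows that $f$ preserves both summands. Hermitian matrices generate the real algebra $M_2(\mathbb H)$, so $f$ acts on $X_0$ as left multiplication by a quaternion. This quaternion preserves $\mathfrak p\oplus L$, so it lies in $L$. Finally, $f$ is determined by its restriction to $X_0$, since it commutes with $J_Y$. ∎

**Proof of Theorem B.** Let $g\ge4$, and assume $(H_{g-1})$.

*Step 1: a boundary divisor.* Take a quaternion cover $\tilde F\to F$ of genus $g-1$, with Prym $P_F$, and points $p,q\in\tilde F$ in different orbits. Glue $up$ to $uq$ for every $u\in Q$. These covers form an irreducible boundary stratum $\mathcal B\subset\overline{\mathcal R}_g$ of dimension $3g-4$.

Here $\tilde\Gamma$ has one vertex and eight loops. Therefore
$$A=P_F,\qquad X=L,\qquad B_e=|z|^2,\qquad \zeta(z)=z\cdot\delta(p,q).$$
The last formula follows by integrating anti-invariant forms along $(1-\epsilon)\gamma$, where $\gamma$ is a path from $q$ to $p$.

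Choose a very general point $R_0=(\tilde F,p,q)$ of $\mathcal B$. By $(H_{g-1})$, $P_F$ is simple and its equivariant automorphisms are $\pm1$. Since $\delta(p,q)$ is not torsion, $\zeta$ is injective. So the only automorphisms of the datum of $R_0$ are $\pm1$.

Suppose $(\tilde F',p',q')\in\mathcal B$ has an isomorphic datum. Translating $p'$ and $q'$ by a common element of $Q$ does not change the glued cover. After doing so, we obtain an isomorphism $f:P_F\to P_{F'}$ with $f\delta(p,q)=\delta'(p',q')$.

By $(H_{g-1})$ and the generality of $\tilde F$, there are only finitely many pairs $(\tilde F',f)$, and no such $F'$ has a nontrivial automorphism. The generality of $(p,q)$ then forces $f(\Sigma)=\Sigma'$. By Lemma 6(b), we may take $\tilde F'=\tilde F$, and then $f=\pm1$. By Lemma 6(a), $\{p',q'\}$ is $\{p,q\}$ or $\{\epsilon p,\epsilon q\}$. So the glued cover is $R_0$.

It follows that the data on $\mathcal B$ depend on $3g-4$ parameters. In particular, in the chart $D$ at $R_0$, the map $(Z,\tau_2)$ restricted to $\{t_e=0\}$ is an immersion at the origin.

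*Step 2: no other point of $\overline{\mathcal R}_g$ has the datum of $R_0$.* As $R_0$ is very general, we may ignore every stratum whose data depend on fewer than $3g-4$ parameters. Since $X\ne0$, this leaves only étale covers of curves $C_0$ with exactly one node.

Suppose $C_0$ is irreducible and the cover is not in $\mathcal B$. The monodromy group over the normalization is then a proper subgroup which, together with one more element, generates $Q$. So it has order four. The normalized cover has two isomorphic components, each preserved by $\epsilon$. Then $A$ is isogenous to a square, whereas $P_F$ is simple.

Suppose $C_0=C_1\cup C_2$, with genera $g_1$ and $g_2$. If the cover is trivial over one component, then $\tilde\Gamma$ is a tree and $X=0$. Otherwise both monodromy groups contain $\epsilon$, and $A$ is isogenous to a product with factors of dimensions $4g_1-4$ and $4g_2-4$.

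Simplicity forces, say, $g_1=1$. All anti-invariant holomorphic forms then vanish over $C_1$, so the datum is independent of the modulus of $C_1$. This stratum is one of those we may ignore.

*Step 3: generic injectivity.* Suppose $\Phi_g$ is not generically injective. Then there are smooth covers $R_m\to R_0$ and $R_m'\ne R_m$ with isomorphisms $f_m$ between their Pryms. Pass to a subsequence along which $R'_m$ converges. By Lemma 1(b) and Step 2, the limit is $R_0$. Lift the two sequences to $t_m,t'_m\to0$ in $D$.

The induced automorphism of the datum is $\pm1$. After changing the sign of $f_m$ if necessary, we may assume that $f_m$ is the identity on $X$ and on $W^\perp/W$. Then $\tau_2(t_m)=\tau_2(t'_m)$, and the rows of $Z(t_m)-Z(t'_m)$ lie in the period lattice of $\tau_2(t_m)$. These rows tend to zero, so they vanish for large $m$.

Thus $f_m$ is the identity on $\Lambda/W$, and by duality also on $W^\perp$. Hence $\tau_1(t_m)-\tau_1(t'_m)$ is integral. Choose the basis vector $b_1$ to lift $1\in L=X$. The map
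$$\big(\exp(2\pi\sqrt{-1}\,\tau_{11}),\ Z,\ \tau_2\big)$$
then takes the same value at $t_m$ and $t'_m$. By (1), its first component is $t_e$ times a unit. By Step 1, the map is therefore an immersion at the origin. So $t_m=t'_m$ for large $m$, a contradiction.

*Step 4: $(H_g)$ holds.* It remains to compute the endomorphism ring $\mathcal E$ of a very general Prym. Its elements extend over the universal cover of $D^*$. The local monodromy $T$ acts on $\mathcal E$ unipotently and preserves the positive Rosati form, so it acts trivially.

Hence $\mathcal E$ commutes with $T-1$, which induces an isomorphism $X_{\mathbb Q}\cong W_{\mathbb Q}$. So $\mathcal E$ preserves $W$ and $W^\perp$. By continuity it acts on the datum of $R_0$, giving a homomorphism $\mathcal E\to\operatorname{End}P_F=L$ that is the identity on $L$.

An element of the kernel vanishes on $W^\perp/W$. It vanishes on $X$ because $\zeta$ is injective, and therefore also on $W$. So the kernel is a nilpotent ideal. Since $\mathcal E_{\mathbb Q}$ is semisimple, the kernel is zero and $\mathcal E=L$. This completes the induction. ∎

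**Proof of Corollary C.** By $(H_g)$, the full automorphism group of a very general Prym $P$ is $L^\times=Q$. The Galois group of any quaternion cover acts faithfully on its Prym. So an unmarked cover with Prym $P$ has a unique marking, up to inner automorphisms, for which its Prym is equivariantly isomorphic to $P$. The marked and unmarked fibres are therefore in bijection. ∎

## 6. The nine covers in a general fibre

We use Donagi's tetragonal construction in the following form ([D, §2.5], [BL, §12.8]).

> Let $\tilde C\to\hat C$ be a connected étale double cover, and let $\hat C\to\mathbb P^1$ be simply branched of degree four. The divisors of degree four on $\tilde C$ that lift its fibres form two smooth connected curves $\tilde C',\tilde C''$. Two lifts of a reduced fibre lie on the same curve exactly when they differ in an even number of points. The involution $\epsilon$ acts freely on both curves, and the quotients are tetragonal, of the same genus as $\hat C$. Applied to any of the three towers, the construction gives the other two. The homomorphism $J\tilde C'\to J\tilde C$ induced by $\tilde C'\to\operatorname{Pic}^4\tilde C$ restricts to twice an isomorphism of the principally polarized Pryms, and likewise for $\tilde C''$.

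Let $V_4$ act on $\mathbb P^1$ through $x\mapsto-x$ and $x\mapsto1/x$. Call the six points with nontrivial stabilizer *special*. The next lemma refines [GV, Remark 3.4].

**Lemma 8.** *For a general cover in $\mathcal R_3$, the curve $\hat C$ is a curve of bidegree $(4,4)$ in $\mathbb P^1\times\mathbb P^1$, on which $V_4$ acts diagonally. The projections are its only pencils of degree four. They are simply branched, and unramified over the special points. Moreover $h^0(\mathcal O_{\hat C}(1,1)\otimes\eta)=0$.*

*Proof.* The canonical system of a smooth $(4,4)$-curve is cut out by the quadrics of $\mathbb P^3$. A divisor of degree four fails to impose independent conditions on quadrics only if it is collinear. So the two rulings are the only pencils of degree four.

Lift $V_4$ to a copy of $Q$ in $SL_2$. The binary quartics
$$F_1=x_0^4+x_1^4,\qquad F_2=x_0^2x_1^2$$
are invariant. The quartics
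$$G_1=x_0^4-x_1^4,\qquad G_{2},G_3=x_0x_1(x_0^2\pm x_1^2)$$
transform by the three nontrivial characters, and vanish only at special points. The seven invariant forms $F_a(x)F_b(y)$ and $G_c(x)G_c(y)$ span a base-point-free system. Its general member is smooth of genus 9, and $V_4$ acts freely on it, with quotient of genus 3.

On a nonspecial fibre of either projection, the system restricts to all binary quartics. Those with fewer than three distinct roots have codimension two. On a special fibre, the general restriction has distinct roots. This gives the assertions about branching.

An equivariant isomorphism between two members extends to the quadric. It lies in the centralizer of $V_4$, which is finite. So these $V_4$-covers have six moduli.

The bundle $\mathcal O(1,1)$ is $V_4$-linearized, and its sections form the regular representation. By adjunction, its square is equivariantly isomorphic to $K_{\hat C}$. So it descends to a theta characteristic $\theta$ on $C$ with $h^0(\theta\otimes\chi)=1$ for all four character bundles $\chi$. By the Riemann–Mumford relation, the Weil pairing vanishes on the group of these bundles. The $V_4$-cover therefore lifts to a $Q$-cover [DL, Lemma 5]. Since $\mathcal R_3$ is irreducible of dimension six, its general point arises in this way.

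Finally, [GV, Lemma 3.3] provides a point of $\mathcal R_3$ at which $\hat C$ is a smooth $(4,4)$-curve and $h^0(\mathcal O(1,1)\otimes\eta)=0$. Specialize a general cover to it. The two pencils specialize to rulings $A_1,A_2$ with $(A_1\otimes A_2)^2\cong K_{\hat C}$. These rulings are different, because $\mathcal O_{\hat C}(2,-2)$ is nontrivial. The required vanishing follows by semicontinuity. ∎

**End of the proof of Theorem A.** Fix a very general $P\in\mathcal S_3$. The constructions below work in families, so this case suffices. All nine covers over $P$ satisfy Lemma 8, and their base curves have no nontrivial automorphisms. The equivariant automorphisms of $P$ are $\pm1$. So each cover $R$ in the fibre has a well-defined Prym-canonical curve $C_R\subset\mathbb P(T_0P)=\mathbb P^7$.

*The tetragonal construction preserves the fibre.* Fix $R$ and one of its pencils. The group $Q$ acts on $\tilde C'\sqcup\tilde C''$. An element $u$ of order four fixes a special point of $\mathbb P^1$. The fibre over that point is reduced, and has a lift of the form $p+up+q+uq$. The image of this lift under $u$ is $up+\epsilon p+uq+\epsilon q$, which differs from it in exactly two points.

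So $Q$ preserves both components. It acts freely on them, since $\epsilon$ does. The isomorphisms of Pryms are equivariant by construction. We obtain two covers $R',R''$ in the same fibre of $\Phi_3$.

*Two scrolls.* This step follows [GV, §3.6]. Let $d_1,d_2$ be divisors of the two pencils on $\hat C$. By Lemma 8, $d_1+d_2$ imposes eight independent conditions on $|K_{\hat C}\otimes\eta|$. So the spans $\langle d_1\rangle$ and $\langle d_2\rangle$ meet in the span of the common part of $d_1$ and $d_2$, which has degree at most one.

Let $S_a$ be the union of the spaces $\langle d_a\rangle$, for $a=1,2$. It follows that
$$S_1\cap S_2=C_R,\qquad \langle d_a\rangle\cap C_R=\varphi(d_a). \tag{5}$$

Suppose $R'$ comes from the first pencil. A general point of $\tilde C'$ is a lift $p_1+\dots+p_4$ of some $d_1$. Differentiate the map $\tilde C'\to\operatorname{Pic}^4\tilde C$ there. The corresponding point of $C_{R'}$ is represented by $v_1+\dots+v_4$, where the $v_l$ are independent vectors representing the points $\varphi(p_l)$. It lies in $\langle d_1\rangle$ but not in $\varphi(d_1)$. So $C_{R'}\subset S_1$ and $C_{R'}\neq C_R$.

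By symmetry, the three covers in a tetragonal triple are distinct. The two triples through $R$ have no other cover in common, since by (5) such a cover would have Prym-canonical curve $C_R$.

*The array.* The 18 pairs consisting of a cover and a pencil split into six tetragonal triples. Form a graph whose vertices are these triples and whose edges are the nine covers. We have shown that it is a simple trivalent graph on six vertices. So it is either $K_{3,3}$ or the triangular prism.

The monodromy group of $\Phi_3$ acts on this graph. It is transitive on the edges, because $\mathcal R_3$ is irreducible. This excludes the prism, in which only some edges lie in triangles. So the graph is $K_{3,3}$, and its two classes of vertices are the rows and the columns of the required array. ∎

## References

[ACV] D. Abramovich, A. Corti, A. Vistoli, *Twisted bundles and admissible covers*, Comm. Algebra 31 (2003).

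[BL] C. Birkenhake, H. Lange, *Complex Abelian Varieties*, 2nd ed., Springer, 2004.

[BS] P. Borówka, A. Shatsila, *Generic Prym-Torelli theorem for cyclic coverings*, arXiv:2611.40838.

[CGHL] S. Casalaina-Martin, S. Grushevsky, K. Hulek, R. Laza, *Extending the Prym map to toroidal compactifications of the moduli space of abelian varieties*, J. Eur. Math. Soc. 19 (2017).

[D] R. Donagi, *The fibers of the Prym map*, Contemp. Math. 136 (1992); arXiv:alg-geom/9206008.

[DL] R. Donagi, R. Livné, *Abelian varieties with quaternion multiplication*, arXiv:math/0507493.

[DS] R. Donagi, R. Smith, *The structure of the Prym map*, Acta Math. 146 (1981).

[FS] R. Friedman, R. Smith, *The generic Torelli theorem for the Prym map*, Invent. Math. 67 (1982).

[GV] B. van Geemen, A. Verra, *Quaternionic Pryms and Hodge classes*, Topology 42 (2003); arXiv:math/0103111.

[K] V. Kanev, *The global Torelli theorem for Prym varieties at a generic point*, Math. USSR Izv. 20 (1983).

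[NO] J. C. Naranjo, A. Ortega, *Global Prym-Torelli for double coverings ramified in at least 6 points*, arXiv:2005.11108.

[RZ] F. Röhrle, D. Zakharov, *A matroidal perspective on the tropical Prym variety*, arXiv:2311.09872.

[W] G. Welters, *Recovering the curve data from a general Prym variety*, Amer. J. Math. 109 (1987).
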